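\documentclass{amsart}
\usepackage{amssymb, bbm, enumerate}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Fcal{{\mathcal{F}}}
\def\Gcal{{\mathcal{G}}}
\def\Ical{{\mathcal{I}}}
\def\Lcal{{\mathcal{L}}}
\newcommand{\indicator}[1]{\mathbbm{1}_{\{#1\}}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Fat tails and volatility clustering in a two-sided limit order book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Maslov's two-sided limit order book, in which independent orders of unit size are placed within a bounded distance of the last traded price. We prove that the time averages of the book, seen from the price, converge to a steady state. In this state returns have a power-law tail with exponent $2$ at every lag, and the autocorrelation of absolute returns at lag $\tau$, defined by truncation, is exactly $2^{-2\tau-1}\binom{2\tau}{\tau}\sim 1/(2\sqrt{\pi\tau})$. This establishes the fat tails and the volatility clustering that Maslov found by simulation. We also show that the instantaneous price impact obeys a square-root law. The proofs combine a coupling with a critical branching random walk and a multiscale study of the gaps of the book.
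\end{abstract}

\maketitle

\section{Introduction}

\textbf{Limit order books.} Two features of prices are observed on nearly every market: returns have power-law tails, and large returns come in clusters. One of the main purposes of limit order book models is to find out whether the trading mechanism alone can produce these features, see the survey by Gould et al.~\cite{Gould}. A classical piece of evidence that it can is a model due to Maslov~\cite{Maslov}, where traders toss coins to decide whether to buy or sell, and whether to trade at once or to place an order near the last traded price. Although the inputs are bounded and independent, his simulations showed a tail $r^{-\alpha}$ for the returns, with $\alpha = 2 \pm 0.2$, and a decay $\tau^{-1/2}$ for the autocorrelation of their absolute values.

To our knowledge neither observation has been proved, nor has the existence of the steady state in which they are made. The mean-field theory of Slanina~\cite{Slanina01} gives $\alpha = 1$. His later study~\cite{Slanina08} confirms $\alpha = 2$ numerically, and reports that the theory yields this value if one postulates a linear density of orders. Rigorous results concern other models: see Abergel and Jedidi~\cite{Abergel} for the ergodicity of a book with cancellations, Kelly and Yudovina~\cite{Kelly} for orders placed independently of the price, and Lakner et al.~\cite{LRSimatos, LRStoikov} for scaling limits of a one-sided book. In the present paper we construct the steady state of Maslov's model, prove that $\alpha = 2$, and compute the autocorrelation function in closed form.
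\\

\textbf{Branching random walks.} Simatos~\cite{Simatos} realized the one-sided book as an exploration of a branching random walk, by declaring each new order a child of the order at the price, and suggested that this idea should apply more widely. It is our starting point. For Maslov's model the branching random walk is critical and centered, and local extinctions leave gaps in the book. We show that these gaps are responsible for both power laws. That gaps cause large returns was found empirically by Farmer et al.~\cite{Farmer}, and is the premise of the schematic model of Svoren\v{c}\'ik and Slanina~\cite{Svorencik}.

We borrow two further ideas. The uniqueness of the steady state follows the strategy of Liggett~\cite{Liggett}, which is to show that a stationary coupling cannot dissipate discrepancies. Lemma~\ref{lemma:persist} is a discrete form of the use of the equation $v'' = v^2$ to bound the range of critical branching systems, as in Iscoe~\cite{Iscoe} and Lalley and Shao~\cite{Lalley}. The proofs only assume textbook results.

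\section{Two-sided limit order book model}

\subsection{Model} A \emph{book} is a non-decreasing family of points $(x_i)$ of $\R$, indexed by an interval of $\Z$ containing $0$. The point $x_0$ is the \emph{price} of the last trade, $x_1 \leq x_2 \leq \cdots$ are the \emph{asks} and $x_{-1} \geq x_{-2} \geq \cdots$ are the \emph{bids}. We consider finite books, and \emph{infinite} books, which are indexed by $\Z$ and satisfy $x_i \to \pm\infty$ as $i \to \pm\infty$.

Fix a bounded random variable $\Delta \geq 0$ with mean $\mu > 0$, and choose the unit so that $\Delta \leq 1$. At each step one of four orders arrives, each with probability $1/4$ and with a fresh copy of $\Delta$, independently of the past:
\begin{itemize}
\item a \emph{limit sell} adds an ask at $x_0 + \Delta$;
\item a \emph{limit buy} adds a bid at $x_0 - \Delta$;
\item a \emph{market buy} removes the lowest ask, whose location becomes the price;
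\item a \emph{market sell} removes the highest bid, whose location becomes the price.
\end{itemize}
By convention, a market order that finds no counterpart is discarded. Maslov simulated offsets that are uniform on an interval, uniform on four values, or deterministic, and all three cases are covered.

Let $P_t$ be the price at time $t$ and $\delta_t = P_{t+1} - P_t$ the \emph{return}. The book seen from the price is $\xi_t = (x_i(t) - P_t, i \in \Z)$. Setting missing asks and bids to $+\infty$ and $-\infty$, it is a Markov chain in the compact space $[-\infty, \infty]^\Z$. We write $a_k = x_k - x_0$ and $b_k = x_0 - x_{-k}$. Thus $a_k$ is the change of price caused by buying $k$ units at once.

\subsection{Price fluctuations} The number of orders in a finite book is null recurrent, so the steady state has to be sought among infinite books.

\begin{theorem} \label{thm:steady}
There is a law $\Pi$ on infinite books, invariant for $(\xi_t)$, such that for every finite initial book the empirical distribution of $\xi_0, \ldots, \xi_{n-1}$ almost surely converges weakly to $\Pi$.
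\end{theorem}

The next two theorems concern the chain started from $\Pi$. Constants $c, C \in (0,\infty)$ depend only on the law of $\Delta$ unless stated otherwise, and $f \asymp g$ means $cg \leq f \leq Cg$. Let $V_\tau = |\delta_0| + \cdots + |\delta_{\tau-1}|$ be the realized volatility.

\begin{theorem} \label{thm:tails}
Uniformly in the integers $\tau, k \geq 1$ and in $\lambda \geq 1$,
\begin{align}
\P\big( |P_\tau - P_0| > \lambda \tau^{1/4} \big) & \asymp \lambda^{-2}, \label{eq:returns}\\
\P\big( a_k > \lambda k^{1/2} \big) & \asymp \lambda^{-2}, \label{eq:impact}\\
\P\big( |V_\tau - \mu\tau/2| > \lambda \tau^{3/4} \big) & \asymp \lambda^{-2}. \label{eq:vol}
\end{align}
Moreover, $k \mapsto \E a_k$ is concave, $\E a_k \asymp \sqrt k$, and the mean spread $\E(a_1 + b_1)$ is $2\mu$.
\end{theorem}

For $\tau = 1$,~\eqref{eq:returns} reads $\P(|\delta_0| > r) \asymp r^{-2}$, so that $\alpha = 2$. In particular the variance of returns diverges logarithmically, and correlations must be defined with a cutoff. Let $[y]_R = \max(-R, \min(y,R))$.

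\begin{theorem} \label{thm:corr}
For every $\tau \geq 1$, whatever the law of $\Delta$,
\[ \lim_{R \to \infty} \Corr\big( |[\delta_0]_R|, |[\delta_\tau]_R| \big) = \varrho(\tau) \quad \text{and} \quad \lim_{R \to \infty} \Corr\big( [\delta_0]_R, [\delta_\tau]_R \big) = -\frac{\varrho(\tau)}{2\tau-1}, \]
where $\varrho(\tau) = 2^{-2\tau-1} \binom{2\tau}{\tau} \sim 1/(2\sqrt{\pi\tau})$.
\end{theorem}

\begin{remark}
The correlations of returns are thus summable, while those of absolute returns are not. Theorem~\ref{thm:corr} is driven by rare large returns, but~\eqref{eq:vol} shows that the long memory is also present in a typical sample: the fluctuations of $V_\tau$ have order $\tau^{3/4}$, whereas independent returns with the same law would give $\sqrt{\tau \log \tau}$.
\end{remark}

\begin{remark}
We do not prove that $r^2\, \P(|\delta_0| > r)$ converges. Note also that the square-root law for $\E a_k$ concerns instantaneous impact, and not the impact of an order executed slowly. It corresponds to the linear density of orders postulated in the argument reported in~\cite{Slanina08}.
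\end{remark}

\section{Coupling with a branching random walk}

\subsection{Intuition} Between two trades a geometric number of limit orders arrive, with mean one. We regard them as children of the order executed last, so that the price explores a critical branching random walk. In such a walk, a length $r$ corresponds to $r^2$ orders and to $r^4$ steps. About once every $r^4$ steps, the orders in an interval of length $r$ near the price should therefore die out, and the gap should take about $r^4$ steps to fill. In the meantime the number of orders between the price and the gap is a simple random walk, so the price jumps over the gap about $r^2$ times. Jumps of size $r$ then have frequency $r^2/r^4$, and they cluster like the zeros of a random walk. To turn this picture into a proof, we will follow the number of orders between the price and every location at once.

\subsection{Notation: the rank function} Let $(\Fcal_t)$ be the natural filtration. We write $\nabla X_t = X_{t+1} - X_t$, we call $\E(\nabla X_t \mid \Fcal_t)$ the \emph{drift} of $X$, and we often omit $t$. Let $A_t$ be the number of limit sells minus the number of market buys among the first $t$ orders, and $B_t$ the number of limit buys minus the number of market sells. Both are \emph{lazy walks}: their steps are $-1, 0, 1$ with probabilities $1/4, 1/2, 1/4$. A step is \emph{regular} if it starts from a book with at least one ask and one bid.

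Let $\nu_t$ be the counting measure of the points $x_i(t)$, price included. The \emph{rank function} is
\[ Z_t(x) = \begin{cases} \frac12 + \#\{\text{asks} \leq x\} & \text{if } x \geq P_t,\\ -\frac12 - \#\{\text{bids} > x\} & \text{if } x < P_t. \end{cases} \]
It is non-decreasing, with derivative $\nu_t$. At a regular step, for a limit sell, a limit buy, a market buy and a market sell respectively, $\nabla Z(x)$ equals
\begin{equation} \label{eq:table}
\indicator{x \geq P + \Delta}, \qquad -\indicator{x < P - \Delta}, \qquad -\indicator{x \geq P}, \qquad \indicator{x < P}.
\end{equation}
Hence $\nabla Z(x) = \nabla A$ for $x \geq P+1$ and $\nabla Z(x) = -\nabla B$ for $x < P-1$. For almost every $x$,
\begin{equation} \label{eq:theta}
\text{the drift of } Z(x) \text{ is } \theta'(x - P), \quad \text{where } \theta(s) = \tfrac14 \E(\Delta - |s|)_+.
\end{equation}
If $g$ is a smooth probability density with compact support, $X = \int Z g$ therefore has increments bounded by $1$ and drift bounded by $\|g'\|_\infty$.

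Fix a smooth even probability density $\kappa$ which is positive exactly on $(-1,1)$. Let $\kappa_r = r^{-1}\kappa(\cdot/r)$ and $Z^r = \kappa_r * Z$. We call $Z^r(x)$ the \emph{smoothed rank} of the interval $[x-r,x+r]$. Its drift is at most $Cr^{-2}$ in absolute value. It is positive when the price is to the left of the interval, and negative when the price is to its right.

Similarly, $\int \psi \, d\nu$ increases by $\psi(P \pm \Delta)$ at a limit order and decreases by $\psi(P)$ at a market order. At a regular step its drift is
\[ \Lcal\psi(P) = \tfrac14 \E\big[ \psi(P+\Delta) + \psi(P-\Delta) - 2\psi(P) \big] = \int \theta(s) \psi''(P+s) \, ds. \]

Finally, for real $k \geq 1$ let $F_k(z) = z^2/(2k)$ if $|z| \leq k$ and $F_k(z) = |z| - k/2$ otherwise. This function is convex and $1$-Lipschitz. Its drift along a lazy walk is
\[ H_k(z) = \tfrac14 \int (1-|s|)_+ F_k''(z+s) \, ds. \]
We have $0 \leq H_k \leq 1/(4k)$, $H_k \geq 1/(8k)$ on $[-k,k]$, and $\int |H_k'| \leq 1/(2k)$.

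\subsection{The coupling} In the rest of this section the initial book is finite. The numbers of asks and of bids are lazy walks reflected at $0$, whose maxima and numbers of zeros up to time $n$ have mean $O(\sqrt n)$. By Markov's inequality along powers of $2$, almost surely for $n$ large,
\begin{equation} \label{eq:crude}
\max_{t \leq n} \nu_t(\R) + \#\{\text{non-regular steps before } n\} \leq n^{0.55}.
\end{equation}

Call \emph{word} an i.i.d.\ sequence of orders stopped at its first market order. Consider a tree whose nodes carry independent words, the children of a node being the limit orders of its word, displaced by $+\Delta$ for a sell and $-\Delta$ for a buy. This is a branching random walk with critical geometric offspring and i.i.d.\ symmetric displacements.

Take an i.i.d.\ sequence of such trees, plant one at each point of the initial book, and run the book by reading the word of the node at the price. At the end of the word an order is executed, and we go on with the word of that order. If the market order is discarded instead, we plant the next tree at the current price and read the word of its root. Each time, an unread word is selected on the basis of the words already read. The orders are therefore i.i.d., and we have constructed the chain. The coupling shows that the price spends most of its time at heavily visited places.

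\begin{lemma} \label{lemma:conc}
Let $U_n(j) = \#\{t < n : P_t \in [j, j+1)\}$. Almost surely,
\[ \sum_{j \in \Z} \min\big(U_n(j), n^{0.55}\big) = o(n). \]
\end{lemma}

\begin{proof}
Let $T$ be the total length of the words of a tree and $W$ the largest distance on $\R$ from a node to the root. Since $T$ is the time a simple random walk takes to go from $1$ to $0$, $\P(T > y) \leq Cy^{-1/2}$. Generation $h$ is non-empty with probability $1/(h+1)$. Consider the nodes of generation at most $h$ which are the first of their line to be at distance more than $w$ from the root. By criticality, their expected number is the probability that a single walk with steps $\pm\Delta$ leaves $[-w,w]$ within $h$ steps, which is at most $2e^{-w^2/(2h)}$. Taking $h = \lceil w^{3/2} \rceil$ gives $\P(W > w) \leq Cw^{-3/2}$.

Let $s = n^{0.55}$. As $\min(\cdot, s)$ is subadditive, each tree contributes at most $\min(T, s(2W+2))$ to the sum. The mean of this variable is at most
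\[ C\int_0^{4s^{3/2}} y^{-1/2} \, dy + C\int_{4s^{3/2}}^\infty (s/y)^{3/2} \, dy \leq Cs^{3/4}. \]
By~\eqref{eq:crude} only the first $\lceil s \rceil$ trees are used, and $s^{7/4} \leq n^{0.97}$. We conclude by Markov's inequality along powers of $2$.
\end{proof}

\subsection{The book is neither too thin nor too thick}

\begin{proposition} \label{prop:apriori}
Almost surely, for all integers $k, m \geq 1$ and $r \geq 4$,
\begin{align}
\limsup_{n \to \infty} \frac1n \#\{ t < n : a_k(t) > 4r \} & \leq \frac{Ck}{r^2}, \label{eq:thin}\\
\limsup_{n \to \infty} \frac1n \#\{ t < n : \nu_t([P_t - r, P_t + r]) \geq m \} & \leq \frac{Cr}{\sqrt m}. \label{eq:thick}
\end{align}
\end{proposition}

\begin{proof}[Proof of~\eqref{eq:thin}]
For $x \in r\Z$, let $u(x)$ be the number of $t < n$ with $|P_t - x| \leq 3r$. Let $q(x) \leq u(x)$ be the number of $t<n$ with $a_k(t) > 4r$ and $x \in (P_t + 2r, P_t + 3r]$. We have to bound $\sum_x q(x)$.

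At a regular step, the drift of $F_k(Z^r(x))$ is at least $-Cr^{-2}$ by convexity, and it equals $H_k(Z^r(x)) \geq 0$ if $|P - x| > r+1$. At the times counted by $q(x)$ we have $0 < Z^r(x) < k$, so the drift is at least $1/(8k)$. By Azuma's inequality, almost surely for $n$ large, the martingale part at time $n$ is at most $n^{0.55}$ in absolute value for all the $O(n)$ points $x$ that the price can approach. Together with~\eqref{eq:crude}, this gives $q(x) \leq Ck(u(x) r^{-2} + n^{0.55})$, and hence
\[ q(x) \leq Ck \, u(x) r^{-2} + \min\big(u(x), Ckn^{0.55}\big). \]
Since $\sum_x u(x) \leq 7n$, the result follows from Lemma~\ref{lemma:conc}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:thick}]
We may assume that $m \geq r^2$. We compare two smoothings of $Z$.
\\

\noindent\textit{First step.} Let $k \geq r^2$ be a power of $2$, let $R = \sqrt k$, and consider
\[ \Theta = \int \big[ F_k(Z^R(x)) - F_k(Z^r(x)) \big] dx. \]
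As $Z$ is monotone, the sets $\{Z^R > z\}$ and $\{Z^r > z\}$ differ by a length at most $2R$ for every $z$. Thus for Lipschitz $f$,
\begin{equation} \label{eq:levels}
\int \big| f(Z^R(x)) - f(Z^r(x)) \big| dx \leq 2R \int_{\inf Z}^{\sup Z} |f'(z)| \, dz.
\end{equation}
With $f = F_k$ we get $|\Theta| \leq 2R\,\nu(\R)$. Using $f = F_k(\cdot \pm 1) - F_k$ on the region $|x - P| > R+1$, we get $|\nabla \Theta| \leq CR$.

For $\rho \in \{r, R\}$, by~\eqref{eq:theta} and Taylor's formula, the drift of $F_k(Z^\rho(x))$ at a regular step is
\[ F_k'(Z^\rho(x)) \, (\theta * \kappa_\rho)'(x - P) + H_k(Z^\rho(x)) + O(1/k) \indicator{|x - P| \leq \rho + 1}. \]
After an integration by parts, the integral of the first term is $-I_{\rho,k}$, where
\[ I_{\rho,k} = \int (\theta * \kappa_\rho)(x - P) \, d\big[F_k'(Z^\rho(x))\big] \in [0, C/\rho]. \]
By~\eqref{eq:levels} with $f = H_k$, the drift of $\Theta$ is therefore at least $I_{r,k} - Ck^{-1/2}$. Azuma's inequality and~\eqref{eq:crude} now show that almost surely for $n$ large, for all powers of two $k \in [r^2, n]$,
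\begin{equation} \label{eq:flux}
\sum_{t < n} I_{r,k}(t) \leq Cnk^{-1/2} + Ck^{1/2}n^{0.55}.
\end{equation}

\noindent\textit{Second step.} Let $N = \nu([P-r,P+r])$, $z_\pm = Z^r(P \pm r/2)$ and $M = z_+ - z_-$. Each point of the book contributes at most $1$ to $M$, and each point within distance $r$ of $P$ contributes at least $c$. So $cN \leq M \leq \nu(\R)$. Moreover $z_- \leq N$ and $z_+ \geq -N$, so that $\max(N, |z_+|, |z_-|) \leq C_0 M$ for a constant $C_0$.

Let $k$ be the power of $2$ in $[C_0M, 2C_0M)$. Then $F_k'(z_+) - F_k'(z_-) = M/k \geq c$. Since $\theta * \kappa_r \geq c/r$ on $[-r/2,r/2]$, we get $I_{r,k} \geq c/r$. Thus each time counted in~\eqref{eq:thick} satisfies $I_{r,k}(t) \geq c/r$ for some power of two $k \in [m, Cn^{0.55}]$. Summing~\eqref{eq:flux} over these $k$ bounds the number of such times by $Cr(nm^{-1/2} + n^{0.825})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:steady}}

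\subsection{Reduction to a stationary coupling} Almost surely, every limit point $\Pi$ of the empirical distributions satisfies
\begin{equation} \label{eq:apriori}
\Pi(a_k \vee b_k > r) \leq \frac{Ck}{r^2} \quad \text{and} \quad \Pi(a_k \wedge b_k < r) \leq \frac{Cr}{\sqrt k}, \qquad k, r \geq 1,
\end{equation}
by Proposition~\ref{prop:apriori} and symmetry, since these events are open. In particular $\Pi$ is carried by infinite books. If $f$ is continuous, then $\widehat f(\xi) = \E(f(\xi_1) \mid \xi_0 = \xi)$ is continuous on $\{a_1, b_1 < \infty\}$, and $n^{-1}\sum_{t<n} (\widehat f - f)(\xi_t) \to 0$ by the law of large numbers for martingales. Letting $f$ range over a countable dense set, we see that $\Pi$ is invariant. It remains to prove the following.

\begin{proposition} \label{prop:unique}
At most one invariant law satisfies~\eqref{eq:apriori} for some $C$.
\end{proposition}

Let $\Pi$ and $\Pi'$ be two such laws, and run two books $(x_i)$ and $(x'_i)$ with the same orders. Starting from $\Pi \otimes \Pi'$ and taking a limit point of Ces\`aro averages, we obtain a stationary chain $(\xi_t, \xi'_t)$ with marginals $\Pi$ and $\Pi'$. We will prove that $d_i = x_i - x'_i$ does not depend on $i$, so that $\xi_0 = \xi_0'$.

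Let $\Ical$ be the invariant $\sigma$-algebra. As for any stationary Markov chain, it is contained in $\Fcal_0$ up to null sets. Conditioning on an event of $\Ical$ of positive probability thus preserves stationarity, the dynamic, and~\eqref{eq:apriori} with another constant. In this section constants may depend on the coupled law.

\subsection{Tilting the order flow} Let $\zeta_t = 1$ if the step from $t$ to $t+1$ is a limit order, and $\zeta_t = -1$ otherwise. Let $g_t \in [-1,1]$ be a fixed function of $(\xi_t, \xi'_t)$ with $\E(g_0 \mid \Ical) \geq 0$. Given $K \geq 1$, $s \in (0,1]$ and $r$ large, define
\[ T = \lfloor sr^4 \rfloor, \qquad \gamma = \frac{Kr^2}{T}, \qquad \frac{d\Q_r}{d\P} = \prod_{t < T} (1 + \gamma g_t \zeta_t). \]
Under $\Q_r$ the initial law is unchanged. For $t < T$, the conditional mean of $\zeta_t$ becomes $\gamma g_t$, the drifts of $A$ and $B$ become $\gamma g_t/2$, and the drift of a smoothed rank changes by at most $\gamma$. The second moment of the density is at most $e^{\gamma^2 T}$, which is bounded as $r \to \infty$. Hence events whose probability vanishes under $\P$ also have vanishing probability under $\Q_r$, and we may use the ergodic theorem under $\Q_r$.

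\begin{lemma} \label{lemma:confine}
For every $\varepsilon \in (0,1)$ and $K \geq 1$ there is $s \in (0,1]$ such that, for $r$ large, with $\Q_r$-probability at least $9/10$ both prices stay within $\varepsilon r$ of their initial values up to time $T$.
\end{lemma}

\begin{proof}
It is enough to bound $P_t - P_0$ from above with probability $39/40$. Let $k = \lceil c_1 r^2 \rceil$, with $c_1$ so small that $\P(a_k > \varepsilon r/2) \leq 1/100$. Let $m = \lceil 16K/c_1 \rceil$, $h = \varepsilon r/(4m)$ and $y_j = P_0 + \varepsilon r/2 + 1 + j(h+1)$. Cut $[0,T]$ into blocks of length at most $T/m + 1$, numbered $j = 0, \ldots, m-1$, and let $X^j$ be the smoothed rank of $[y_j, y_j + h]$.

The absolute drifts of $X^j$ over block $j$ add up to at most $\gamma(T/m+1) + CT/h^2$, which is less than $k/4$ for $s$ small and $r$ large. By Doob's inequality, outside an event of probability $32s/c_1^2$, the martingale parts of $A$ on $[0,T]$ and of each $X^j$ on block $j$ stay in $(-k/4, k/4)$. By the ergodic theorem, the accumulated drift of $A$ stays above $-k/4$ with probability tending to $1$.

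Assume all these events and $a_k(0) \leq \varepsilon r/2$. If the price has not exceeded $y_j - 1$ when block $j$ begins, then at that time $X^j \geq Z(y_j) = Z_0(y_j) + A \geq k/2$. So $X^j$ stays positive during the block, and the price does not exceed $y_j + h = y_{j+1} - 1$. By induction it never exceeds $y_m - 1 \leq P_0 + \varepsilon r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}} If the order at time $t$ is a limit sell whose offset $\Delta$ lies strictly between $a_1(t)$ and $a_1'(t)$, let
\[ \omega_t = \min(|a_1 - \Delta|, 1) \min(|a'_1 - \Delta|, 1), \]
and let $\omega_t = 0$ otherwise. We break the proof into three steps.
\\

\noindent\textit{First step: $\omega_0 = 0$ almost surely.} Otherwise, after conditioning, we may assume that $\E(\omega_0 \mid \Ical) \geq w$ for a constant $w > 0$. Set $P_0 = P'_0 = 0$ and
\[ \Phi = \sum_i \big( [x_i]_r - [x'_i]_r \big)^2, \]
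a sum with finitely many non-zero terms. While both prices are in $[-r+2,r-2]$,
\begin{equation} \label{eq:dissipation}
\nabla \Phi_t \leq \zeta_t \, d_0(t)^2 - \omega_t.
\end{equation}
Indeed, a market order deletes the pair $(x_0,x'_0)$. A limit order adds a pair $(u,u')$ with $u - u' = d_0$, and the points are then matched in increasing order, which minimizes the sum of squares. When $\omega_t > 0$, exchanging partners between $(u,u')$ and $(x_1,x_1')$ already changes the sum by $2([x_1]_r - u)([x'_1]_r - u') \leq -\omega_t$.

By~\eqref{eq:apriori} there is $L \geq 1$, independent of $r$, such that the event $E$ that each initial book has at most $Lr^2$ points in $[-r,r]$ has probability at least $9/10$. On $E$ we have $\Phi_0 \leq 2Lr^4$.

We now use the tilt to pile up orders that trap both prices for a long time. Apply Lemma~\ref{lemma:confine} with $g = 1$, $\varepsilon < 1/4$ and $K = L/\varepsilon^2$. By Chebyshev's inequality, $A_T, B_T \geq Kr^2/4$ with $\Q_r$-probability at least $1 - C/K^2$. If in addition the prices have stayed in $[-\varepsilon r, \varepsilon r]$, then at time $T$, in both books, the smoothed ranks of $[r/2, 3r/4]$ and $[-3r/4,-r/2]$ are at least $Kr^2/4$ in absolute value. Let $T' = \lfloor c_2 K r^4 \rfloor$, with $c_2$ a small constant. Over the next $T'$ steps, which are not tilted, the absolute drifts of each of these ranks add up to at most $Kr^2/8$. By Doob's inequality, none of them changes sign, except with probability $C/K$.

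Let $\sigma$ be the first time at which a price is outside $[-\varepsilon r, \varepsilon r]$ for $t \leq T$, or outside $[-3r/4,3r/4]$ for $t > T$, capped at $T + T'$. For $\varepsilon$ small and $r$ large we have shown that $\Q_r(E, \sigma = T + T') \geq 3/4$. By the ergodic theorem, $\sum_{t < T+T'} \omega_t \geq wT'/2$ with $\Q_r$-probability tending to $1$. Since $\Phi \geq 0$,~\eqref{eq:dissipation} yields
\[ \frac{wT'}{4} \leq \E_{\Q_r}\Big( \mathbbm{1}_E \sum_{t < \sigma} \omega_t \Big) \leq 2Lr^4 + \gamma T (2\varepsilon r)^2 = 6Lr^4. \]
As $T' \sim c_2 L r^4/\varepsilon^2$, this is false for $\varepsilon$ small.
\\

\noindent\textit{Second step: $|d_i - d_j| \leq 3$ for all $i,j$.} Assume that $a'_1 > a_1 + 1$ with positive probability. Let limit sells with offsets at least $\mu$ alternate with market buys. As long as the offset is at most $a_1$, such a pair of orders decreases both $a_1$ and $a'_1$ by this offset. After at most $a_1/\mu$ pairs, a limit sell therefore arrives with $a_1 < \Delta \leq 1 < a'_1$. This scenario has positive probability, which by stationarity contradicts the first step.

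Exchanging the roles of the books, we conclude that $|d_1 - d_0| = |a_1 - a'_1| \leq 1$ almost surely, at all times. For $i,j \geq 1$, a sequence of $i-1$ market buys and then $j$ market sells turns $a_1 - a'_1$ into the initial value of $d_i - d_{-j}$. So $|d_i - d_{-j}| \leq 1$, and the claim follows.
\\

\noindent\textit{Third step: conclusion.} Sorting is monotone, so $\inf_i d_i$ cannot decrease in time and $\sup_i d_i$ cannot increase. Their difference is finite and stationary, hence both are constant. Translate the books so that $P_0 = 0$ and $\inf_i d_i = 0$. Then $\varphi_t = d_0(t) \in [0,3]$ is a fixed function of $(\xi_t, \xi'_t)$.

Assume that $\varphi_0$ is not $\Ical$-measurable. After conditioning, its variance given $\Ical$ is at least a constant $v > 0$. Apply Lemma~\ref{lemma:confine} with $\varepsilon = 1/2$ and $g_t = (\E(\varphi_0 \mid \Ical) - \varphi_t)/3$, and consider
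\[ \Psi = \sum_i \big( [x_i]_r - [x'_i]_r \big) \geq 0. \]
On the event of the lemma, $\Psi_T = \Psi_0 + \sum_{t<T} \zeta_t \varphi_t$. By~\eqref{eq:apriori} and Chebyshev's inequality, with $\Q_r$-probability at least $9/10$, both $\Psi_0$ and $|\sum_{t<T} (\zeta_t - \gamma g_t)\varphi_t|$ are at most $Cr^2$, where $C$ does not depend on $K$. By the ergodic theorem, $\gamma \sum_{t<T} g_t\varphi_t \leq -Kvr^2/4$ with probability tending to $1$. For $K$ large we obtain $\Psi_T < 0$ with positive probability, which is absurd.

Thus $d_0(t)$ is almost surely constant in time. As $|i|$ market orders of the same kind turn $d_0$ into the initial value of $d_i$, we get $d_i = d_0$ for all $i$. This proves Proposition~\ref{prop:unique} and Theorem~\ref{thm:steady}. By uniqueness, $\Pi$ is also symmetric under the exchange of bids and asks.

\section{Study of the gaps}

From now on books are infinite, so that every step is regular. Unless an initial book is specified, the chain starts from $\Pi$.

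\subsection{Two bounds on the speed of the price} Let $P^*_\tau = \max_{t \leq \tau} |P_t - P_0|$.

\begin{lemma} \label{lemma:range}
For $\rho \geq \tau^{1/4}$ we have $\E\big[ \P(P^*_\tau > \rho \mid \Fcal_0)^{1/2} \big] \leq C\sqrt\tau/\rho^2$. In particular $\E P^*_\tau \leq C\tau^{1/4}$.
\end{lemma}

\begin{proof}
The smoothed rank of $[P_0 + \rho/2, P_0 + \rho]$ is initially at least $z = Z_0(P_0 + \rho/2)$. Its absolute drifts up to time $\tau$ add up to at most $C\tau/\rho^2 \leq C\sqrt\tau$, and it is negative when the price exceeds $P_0 + \rho$. By Azuma's inequality, this happens by time $\tau$ with conditional probability at most $Ce^{-cz^2/\tau}$. By~\eqref{eq:apriori}, $\P(z \leq j\sqrt\tau) \leq Cj\sqrt\tau/\rho^2$ for $j \geq 1$. We sum over $j$ and argue in the same way on the left.
\end{proof}

\begin{lemma} \label{lemma:persist}
For $r \geq 1$ there is a function $v \geq 0$, vanishing outside $(-2r,2r)$ and at least $1$ on $[-r,r]$, such that for every $x$ and every book the drift of
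\[ M_t(x) = \exp\Big( -\int v(y - x) \, \nu_t(dy) \Big) \]
is at least $-Cr^{-4}$. Consequently, if the initial book has no point in $(x-2r,x+2r)$, then a point appears in $[x-r,x+r]$ by time $T$ with probability at most $CTr^{-4}$.
\end{lemma}

\begin{proof}
Take $x = 0$. Let $u(y) = 1/(2 + (|y| - r)_+)$, $u_* = 1/(2+r)$ and $v = C_1(u - u_*)_+^2$ with $C_1 = 768$. The kinks of $v$ at $\pm r$ are concave, so $v'' \leq 6C_1u^4$ as distributions. Since $u(y+s) \leq 2u(y)$ for $|s| \leq 1$ and $\int\theta \leq 1/4$,
\[ \Lcal v \leq 24C_1u^4 \leq 192C_1\big( v^2/C_1^2 + u_*^4 \big) \leq v^2/4 + Cr^{-4}. \]
Using $e^v \geq 1 + v + v^2/2$ for market orders and $e^{-v} \geq 1 - v$ for limit orders, we get
\[ \E(M_{t+1}/M_t \mid \Fcal_t) \geq 1 - \Lcal v(P_t) + v(P_t)^2/4 \geq 1 - Cr^{-4}. \]
The last assertion follows by optional stopping, as $M \leq 1$, $M_0 = 1$, and $M \leq 1/e$ when a point has appeared.
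\end{proof}

Given $x$, define $W_0 = Z_0(x)$, $\nabla W_t = \nabla A_t$ if $W_t > 0$, and $\nabla W_t = -\nabla B_t$ if $W_t < 0$. We call $W$ the \emph{walk of $x$}; similar walks appear in another context in Borga and Maazoun~\cite{Borga}. It is a lazy walk on $\Z + \frac12$. By~\eqref{eq:table}, as long as $[x-r,x+r]$ contains no point, with $r \geq 1$, we have $W_t = Z_t(x)$. The price then jumps over this interval exactly when $W$ changes sign.

\subsection{Creating a gap} Let $D_m = a_m + b_m$, which is the length of $\{x : |Z(x)| \leq m\}$. The next lemma shows that an interval can always be thinned with positive probability, and that an interval which is already thin gets thinner with high probability.

\begin{lemma} \label{lemma:thinning}
Let $m \geq m' \geq 4$ be integers, $h \geq 1$ and $\ell > 4h$. Start from a book with $D_m \geq \ell$, and let $S$ be the first time at which $D_{m'} \geq \ell - 3h$.
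\begin{enumerate}[(i)]
\item If $m' \geq C$ and $h = \sqrt{m'}$, then $\P(S \leq Cm^2) \geq \frac12 e^{-Cm/m'}$.
\item If $m' = m/2$ and $h = K^2\sqrt m$ with $K \geq 1$, then $\P(S > K^4m^2) \leq C/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the book so that $|Z_0| \leq m$ on $(0,\ell)$, and let $I = [h, \ell - h]$. Let $Y = \int\psi \, d\nu$, where $\psi$ is smooth, $\mathbbm{1}_I \leq \psi \leq \mathbbm{1}_{(0,\ell)}$ and $|\psi''| \leq Ch^{-2}$. Let $X$ be the average of the smoothed ranks of $[h,2h]$ and $[\ell-2h,\ell-h]$. Then $Y_0 \leq 2m$ and $|X_0| \leq m$. Both processes have increments bounded by $1$ and drifts bounded by $Ch^{-2}$. The key observation is that
\begin{equation} \label{eq:key}
t < S \text{ and } P_t \notin I \quad \Longrightarrow \quad |X_t| > m'/2.
\end{equation}
Indeed, if $P < h$, then $Z > 0$ on $I$ and $X \geq Z(\ell - 2h)/2$. So $X \leq m'/2$ would force $|Z| \leq m'$ on $[h, \ell - 2h]$. The case $P > \ell - h$ is symmetric. Let $F = F_{m'/4}$. In the situation of~\eqref{eq:key}, $F$ is affine with slope $\pm 1$ on $[X_t - 1, X_t + 1]$.
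\\

\noindent\textit{Proof of (i).} Let $\Xi = F(X) + 2Y$. Then $\Xi \geq 0$, $\Xi_0 \leq 5m$, $|\nabla \Xi| \leq 3$, and the drift of $\Xi$ is at most $C/m'$. Before time $S$, we have $\nabla\Xi \leq -1$ with probability at least $1/4$. Indeed, if $P \in I$ a market order decreases $Y$ by $1$. If $P \notin I$, the market order directed towards $I$ decreases $F(X)$ by $1$ and does not increase $Y$.

Let $\beta = C_2/m'$ with $C_2$ a large constant, and assume that $m' \geq 3C_2$. From $e^{-u} \geq 1 - u + u^2/3$ for $|u| \leq 1$, we get $\E(e^{-\beta\nabla\Xi_t} \mid \Fcal_t) \geq 1 + \beta^2/24$ for $t < S$. By optional stopping,
\[ e^{-5\beta m} \leq \E\big[ (1 + \beta^2/24)^{-(S \wedge T)} \big] \leq \P(S \leq T) + e^{-\beta^2T/48}. \]
It remains to take for $T$ a large multiple of $m^2$.
\\

\noindent\textit{Proof of (ii).} Let $T = \lfloor K^4m^2 \rfloor$, so that $T/h^2 \leq m$. Let $\sigma$ be the minimum of $S$, $T$ and the first time at which $Y \geq Km$ or $|X| \geq K^2m$. We apply optional stopping four times.

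First, $\E Y_\sigma \leq Cm$. Hence $\P(Y_\sigma \geq Km) \leq C/K$ and $\E Y_\sigma^2 \leq CKm^2$.

Second, before $\sigma$ the drift of $Y^2$ is at least $\frac12\indicator{P \in I} - CKm/h^2$. So the expected time spent by the price in $I$ before $\sigma$ is at most $CKm^2$.

Third, by~\eqref{eq:key} the drift of $F(X)$ before $\sigma$ is at most $Ch^{-2} + (C/m)\indicator{P \in I}$. Hence $\E|X_\sigma| \leq CKm$, which gives $\P(|X_\sigma| \geq K^2m) \leq C/K$ and $\E X_\sigma^2 \leq CK^3m^2$.

Fourth, by~\eqref{eq:table} the increments of $X$ at a market buy and at a market sell differ by $1$. The drift of $X^2$ before $\sigma$ is therefore at least $1/8 - CK^2m/h^2$. So $\E\sigma \leq CK^3m^2$ and $\P(\sigma = T) \leq C/K$. Adding the three probabilities proves (ii).
\end{proof}

Let $\Gcal(k,r)$ be the event that there is $x$ with $\nu([x-2r,x+2r]) = 0$ and $0 < Z(x) < k$. In words, fewer than $k$ asks separate the price from a gap of length $4r$.

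\begin{proposition} \label{prop:gap}
If $k \geq 1$ is an integer and $r \geq C\sqrt k$, then $\Pi(\Gcal(k,r)) \geq ck/r^2$.
\end{proposition}

\begin{proof}
\textit{First step.} We show that for $\ell$ large, with probability at least $c$, the spread $D_1$ reaches $\ell/2$ by time $C\ell^4$. By~\eqref{eq:apriori}, $\Pi(D_m \geq \ell) \geq 1/2$ for $m = \lceil C\ell^2 \rceil$. Let $m_0$ be the power of $2$ in $(\varepsilon\ell^2/2, \varepsilon\ell^2]$, with $\varepsilon$ chosen below. Part (i) of Lemma~\ref{lemma:thinning} takes us from $m$ to $m_0$ with a probability bounded below in terms of $\varepsilon$.

By the strong Markov property we may then apply part (ii) repeatedly, with $m_j = 2^{-j}m_0$, $K_j = 2^{j/8}K$ and $h_j = K_j^2\sqrt{m_j} = 2^{-j/4}K^2\sqrt{m_0}$, until we reach $m_j = 4$. Choose the constant $K$ so that the probabilities of failure $C/K_j$ add up to at most $1/2$. Then choose $\varepsilon$ so that the total loss of length $3\sqrt{m_0} + 3\sum_j h_j$ is at most $\ell/4$. The total time is at most $Cm^2 + \sum_j K_j^4m_j^2 \leq C\ell^4$. At the end $D_4 \geq \ell/2$, and three market buys followed by three market sells give $D_1 \geq \ell/2$.
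\\

\noindent\textit{Second step.} Take $\ell = 32r$, and restart the clock when $D_1 \geq 16r$. There is then $x$ with $|Z(x)| = 1/2$ and no point in $(x - 4r, x + 4r)$. Let $W$ be the walk of $x$, let $T = \lfloor \varepsilon' r^4 \rfloor$, and let $N = \#\{t < T : 0 < W_t < k\}$. For $k \leq \sqrt T$ and $T \geq 2$, the local limit theorem gives $\E N \geq ck\sqrt T$ and $\E N^2 \leq Ck^2T$.

By Lemma~\ref{lemma:persist}, $[x-2r,x+2r]$ stays empty up to time $T$ except with probability $C\varepsilon'$. By the Cauchy--Schwarz inequality, the exceptional event accounts for at most half of $\E N$ if $\varepsilon'$ is a small constant. Outside this event, $\Gcal(k,r)$ holds at every time counted by $N$. So for the stationary chain, the expected number of times $t \leq Cr^4$ at which $\Gcal(k,r)$ holds is at least $ckr^2$.
\end{proof}

\subsection{Large gaps are isolated} Let $L_i = x_i - x_{i-1}$ for $i \in \Z$. Proposition~\ref{prop:gap} gives $\E L_1^2 = \infty$, but products of distinct gaps are integrable.

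\begin{proposition} \label{prop:two}
If $i \neq j$, then $\E(L_iL_j) < \infty$.
\end{proposition}

\begin{proof}
For $r \geq 1$ consider $\Sigma_t = \sum_{x \in r\Z} (M_t(x) - M_0(x))$, with $M$ as in Lemma~\ref{lemma:persist}. At each step, only the at most seven terms with $|x - P| \leq 3r$ can change. In particular $\Sigma_n \leq C(1 + P_n^*)$.

If $a_1 \wedge b_1 > 3r$ and $|x - P| \leq r$, then $M(x) \leq 1/e$, and any market order sets $M(x)$ to $1$. The drift of $\Sigma$ is thus at least $(1/2 - 1/e)\indicator{a_1 \wedge b_1 > 3r} - Cr^{-4}$. Since $\E P^*_n = o(n)$ by Lemma~\ref{lemma:range}, stationarity gives
\[ \Pi(a_1 \wedge b_1 > 3r) \leq Cr^{-4}. \]

If $i < j$ and $L_i \wedge L_j > r$, then $(j-1)_+$ market buys followed by $(-i)_+$ market sells lead to $a_1 \wedge b_1 > r$. Together with~\eqref{eq:apriori}, this shows that for some $C_{i,j}$,
\[ \P(L_i > r, L_j > s) \leq C_{i,j} \min\big( 1, (r \wedge s)^{-4}, (r \vee s)^{-2} \big). \]
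The right-hand side is integrable on $(0,\infty)^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:tails} and~\ref{thm:corr}}

\subsection{Returns and impact} \label{sub:returns} The upper bounds in~\eqref{eq:returns} and~\eqref{eq:impact} follow from Lemma~\ref{lemma:range} and~\eqref{eq:apriori}. The lower bound in~\eqref{eq:impact} follows from Proposition~\ref{prop:gap} with $r = C\lambda\sqrt k$, since $a_k > 4r$ on $\Gcal(k,r)$.

For the lower bound in~\eqref{eq:returns}, let $k = \lfloor\sqrt\tau\rfloor$ and $r = K\lambda\tau^{1/4}$, with $K$ a large constant. The event $\Gcal(k,r)$ has probability at least $cK^{-2}\lambda^{-2}$. Condition on an initial book in this event, and let $W$ be the walk of a corresponding point $x$. As $0 < W_0 < k$, each of the events
\begin{equation} \label{eq:events}
\{W_\tau < 0\} \quad \text{and} \quad \{W \text{ changes sign at least } k \text{ times by time } \tau\}
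\end{equation}
has probability at least an absolute constant $c_0 > 0$. This is standard for large $\tau$, and both events are possible for every $\tau$ because $2k - 1 \leq \tau$. By Lemma~\ref{lemma:persist}, $[x-r,x+r]$ stays empty up to time $\tau$ except with probability $CK^{-4} \leq c_0/4$. If it stays empty and $W_\tau < 0$, then $P_\tau - P_0 > 2r$. This proves~\eqref{eq:returns}.

By~\eqref{eq:impact}, $\E a_k \asymp \sqrt k$. A limit sell, a limit buy, a market buy and a market sell change $a_k$ by
\[ -L_k + (a_k \wedge \Delta - a_{k-1} \wedge \Delta), \qquad 0, \qquad L_{k+1} - a_1, \qquad b_1, \]
where $a_0 = 0$. By stationarity and $\E a_1 = \E b_1$,
\[ \E L_k - \E L_{k+1} = \E(a_k \wedge \Delta - a_{k-1} \wedge \Delta) \geq 0. \]
So $\E a_k$ is concave, and $\E L_k \to 0$ because $\E a_k = o(k)$. Summing over $k$ gives $\E a_1 = \mu$.

\subsection{Realized volatility} To complete the proof of Theorem~\ref{thm:tails} we have to prove~\eqref{eq:vol}. Let $s_t = \sgn Z_t$, and let $N_t(x)$ be the indicator that $x$ lies between $P_t$ and $P_{t+1}$. By~\eqref{eq:table} we have, for almost every $x$, the discrete Tanaka formula
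\begin{equation} \label{eq:tanaka}
\nabla|Z_t|(x) = s_t(x)\nabla Z_t(x) + N_t(x).
\end{equation}

\noindent\textit{First step: upward deviations.} Let $N'_t(x)$ be the indicator that $x$ lies between $P_t$ and a limit order placed at this step. Then $s_t\nabla Z_t = \nabla G_t - N'_t$, where $G_t(x)$ is the lazy walk started at $0$ with increments $\indicator{x \geq P_t}\nabla A_t + \indicator{x < P_t}\nabla B_t$. Hence
\[ \sum_{u < t} (N_u - N'_u)(x) = |Z_t(x)| - |Z_0(x)| - G_t(x). \]
The left-hand side increases only when the price has just crossed $x$, and then $|Z_t(x)| = 1/2 \leq |Z_0(x)|$. At time $\tau$ it is therefore at most $G^*(x) = \max_{t \leq \tau}|G_t(x)|$, and it is at most $0$ if $x$ has not been crossed. Let $V'_\tau$ be the sum of the offsets of the limit orders among the first $\tau$ orders. Integrating in $x$ gives
\[ V_\tau - V'_\tau \leq \int_{|x - P_0| \leq P^*_\tau} G^*(x) \, dx. \]
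By Chebyshev's inequality, $\P(V'_\tau - \mu\tau/2 > \lambda\tau^{3/4}/2) \leq C\lambda^{-2}$.

For $0 \leq j \leq j_* = \lfloor\log_2\lambda\rfloor$, let
\[ \rho_j = 2^{-j}\lambda\tau^{1/4} \quad \text{and} \quad \Gamma_j = \frac{1}{\rho_j\sqrt\tau} \int_{|x - P_0| \leq \rho_j} G^*(x) \, dx. \]
The inequalities of Jensen and Doob give $\E(\Gamma_j^6 \mid \Fcal_0) \leq C$. If $V_\tau - V'_\tau > \lambda\tau^{3/4}/2$, then either $P^*_\tau > \rho_0$, or $\Gamma_{j_*} > 2^{j_*-1}$, or for some $j < j_*$ both $P^*_\tau > \rho_{j+1}$ and $\Gamma_j > 2^{j-1}$. By Lemma~\ref{lemma:range} and the conditional Cauchy--Schwarz inequality, this has probability at most
\[ C\lambda^{-2} + C\lambda^{-6} + C\sum_{j \geq 0} 4^j\lambda^{-2} \, 2^{-3j} \leq C\lambda^{-2}. \]

\noindent\textit{Second step: downward deviations.} For $w \geq 1$ let $J = \int (\kappa_w * |Z| - |Z^w|) \, dx$. The integrand equals $2\min(\kappa_w * Z_+, \kappa_w * Z_-)$ and vanishes for $|x - P| > w$, so that $0 \leq J \leq 4wZ(P + 2w)$.

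Let $\widetilde s = \sgn Z^w$. By convexity, $\nabla|Z^w|(x) - \widetilde s(x)\nabla Z^w(x)$ is non-negative, and it equals $1$ if $[x-w,x+w]$ lies between $P_t$ and $P_{t+1}$. With~\eqref{eq:tanaka}, this gives
\[ \nabla J_t \leq |\delta_t| - (|\delta_t| - 2w)_+ + \int_{|x - P_t| \leq w+1} \big[ \kappa_w * (s\nabla Z) - \widetilde s \, \nabla Z^w \big] dx, \]
because the last integrand vanishes for $|x - P_t| > w$. The integral is at most $8w$ in absolute value. By~\eqref{eq:theta} its conditional mean is $-\int|\theta'| + O(1/w) = -\mu/2 + O(1/w)$. Summing over $t$, we obtain
\begin{equation} \label{eq:lower}
\sum_{t < \tau} \min(|\delta_t|, 2w) \geq \frac{\mu\tau}{2} - 4wZ_0(P_0 + 2w) - \frac{C\tau}{w} - \mathcal M,
\end{equation}
where $\mathcal M$ is a martingale term with $\E(\mathcal M^2 \mid \Fcal_0) \leq Cw^2\tau$.

Let $y = \lambda\tau^{3/4}$. If $\lambda > \tau^{1/4}$, then $V_\tau < \mu\tau/2 - y$ is impossible. Otherwise take $w = C_3\tau^{1/4}/\lambda$, with $C_3 \geq 1$ so large that $C\tau/w \leq y/3$. By~\eqref{eq:lower},~\eqref{eq:apriori} and Chebyshev's inequality,
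\[ \P(V_\tau < \mu\tau/2 - y) \leq \frac{Cw}{\sqrt{y/w}} + \frac{Cw^2\tau}{y^2} \leq C\lambda^{-2}. \]

\noindent\textit{Third step: lower bound.} Take $k$, $r$ and an initial book in $\Gcal(k,r)$ as in Section~\ref{sub:returns}, and let $w = \tau^{1/4}$. Then $Z_0(P_0 + 2w) < k$. With conditional probability at least $1 - c_0/4$, the right-hand side of~\eqref{eq:lower} is therefore at least $\mu\tau/2 - C\tau^{3/4}$, where $C$ does not depend on $K$. By~\eqref{eq:events}, with conditional probability at least $3c_0/4$, at least $k$ of the first $\tau$ returns exceed $2r$ in absolute value. When both events occur,
\[ V_\tau - \mu\tau/2 \geq k(2r - 2w) - C\tau^{3/4} > \lambda\tau^{3/4}, \]
provided that $K$ is large enough. This concludes the proof of Theorem~\ref{thm:tails}.

\subsection{Proof of Theorem~\ref{thm:corr}} Fix $\tau \geq 1$ and condition on the first order being a market buy, so that $\delta_0 = L_1$. Here the gaps $L_i$ are those of the initial book. Let $W$ be the walk defined by the rule following Lemma~\ref{lemma:persist}, with $W_0 = 1/2$, so that $W_1 = -1/2$. Let
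\[ e = \indicator{W_\tau > 0 > W_{\tau+1}} - \indicator{W_\tau < 0 < W_{\tau+1}}. \]
This variable depends only on the orders, hence is independent of the initial book.

Up to time $\tau + 1$, all prices and all new orders lie within distance $\tau + 1$ of the initial points $x_i$ with $|i| \leq \tau + 1$. If $L_1 > 2\tau + 6$, no point comes within distance $1$ of the midpoint of $[x_0,x_1]$. Then $W$ is the walk of this midpoint, and its sign tells on which side the price is. It follows that
\[ |\delta_\tau - eL_1| \leq \Lambda := C\tau + \sum_{|i| \leq \tau+1, \, i \neq 1} L_i, \]
and this bound also holds when $L_1 \leq 2\tau + 6$. By Proposition~\ref{prop:two}, $\E(L_1\Lambda) < \infty$.

The case of a market sell is symmetric, and $\delta_0 = 0$ for a limit order. Since $[\cdot]_R$ is odd and $1$-Lipschitz, we obtain, as $R \to \infty$,
\begin{align*}
\E\big( [\delta_0]_R \, [\delta_\tau]_R \big) &= \E(e) \, \E\big([\delta_0]_R^2\big) + O(1),\\
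\E\big| [\delta_0]_R \, [\delta_\tau]_R \big| &= \E|e| \, \E\big([\delta_0]_R^2\big) + O(1),
\end{align*}
where the moments of $e$ are computed with $W_1 = -1/2$. By~\eqref{eq:returns}, $\E|\delta_0| < \infty$ while $\E([\delta_0]_R^2) \to \infty$. The two limits in Theorem~\ref{thm:corr} are therefore $\E|e|$ and $\E(e)$.

A lazy walk moves by $j$ in $n$ steps with probability $p_n(j) = 4^{-n}\binom{2n}{n+j}$. Hence
\[ \E|e| = \frac{p_{\tau-1}(0) + p_{\tau-1}(1)}{4} = \frac{p_\tau(0)}{2} = \varrho(\tau) \]
and
\[ \E(e) = \frac{p_{\tau-1}(1) - p_{\tau-1}(0)}{4} = -\frac{p_{\tau-1}(0)}{4\tau} = -\frac{\varrho(\tau)}{2\tau-1}. \]
This proves Theorem~\ref{thm:corr}.

\end{document}
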